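\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Character sums of polynomial length]{Central limit theorems for character sums of polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of a Steinhaus random multiplicative function over short intervals are known to be Gaussian. We prove the corresponding theorem for Dirichlet characters, when the length of the sum is a fixed power of the modulus and the method of moments is unavailable. Let $q$ be prime, let $X=q^{\rho}$ with $0<\rho<1$ and $\rho\neq\frac12$, and let $X/\log X\le y\le X\exp(-\epsilon\sqrt{\log\log X})$. Then for almost all $x\in[X,2X]$ the sum $\sum_{x<n\le x+y}\chi(n)$ is asymptotically Gaussian as $\chi \bmod q$ varies, and for almost all $\chi$ it is asymptotically Gaussian as $x$ varies. The variance undergoes the same transition as in the random model. These results follow from a central limit theorem for random multiplicative functions that assumes no independence, only orthogonality of the values up to $X^{2+\epsilon}$.
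\end{abstract}
\maketitle

\section{Introduction}

A Steinhaus random multiplicative function $f$ is completely multiplicative, with the values $f(p)$ independent and uniform on the unit circle. It is the standard model for a random Dirichlet character modulo a large prime $q$, and for $n\mapsto n^{it}$ with $t$ random. Limit theorems for the model are now well developed. Harper \cite{HarperLow} showed that $\sum_{n\le x}f(n)$ has better than square-root cancellation, and Gorodetsky and Wong \cite{GW} found its limit law. For short intervals $(x,x+y]$, Chatterjee and Soundararajan \cite{CS} proved a central limit theorem in the Rademacher model when $y=o(x/\log x)$. Soundararajan and Xu \cite{SX} reached $y\le x/(\log x)^{2\log2-1+\epsilon}$. Harper, Soundararajan and Xu \cite{HSX} then treated all $y=o(x)$, and discovered that the correct normalization is smaller than $\sqrt y$ when $y$ is very close to $x$. Versions with $f$ fixed and the interval moving are given in \cite{PWX,ZZ}.

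Much less is known about the objects being modelled. The $2k$-th moment over $\chi\bmod q$ of a sum supported on $[1,x]$ agrees with the model when $x^k<q$. If $x$ is a fixed power of $q$, this gives only boundedly many moments, and these do not determine a distribution. Nor can one condition on the values $\chi(p)$ one prime at a time, as the martingale proofs of \cite{Harper13,SX} do. Accordingly, the central limit theorems of Davenport and Erd\H os \cite{DE} and Lamzouri \cite{Lam} need the interval to have length $q^{o(1)}$, and that of Harper \cite{HarperMoving} needs the dual sum to have length $q^{o(1)}$. At polynomial lengths there are bounds for low moments \cite{HarperTypical,HarperLower,Caich}. Harper \cite[\S1.2]{HarperMoving} has asked for rigorous results on the distribution of $\sum_{x<n\le x+y}\chi(n)$ as $\chi$ varies.

We determine this distribution for almost all $x$ in a dyadic range $[X,2X]$, when
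\begin{equation}\label{range}
\frac{X}{\log X}\le y\le X\exp\big(-\epsilon\sqrt{\log\log X}\big).
\end{equation}
Put
\begin{equation}\label{V}
V(X,L)=\frac1{\sqrt{2\pi}}\int_{|w|\le \log L/\sqrt{2\log\log X}}e^{-w^2/2}\,dw .
\end{equation}

\begin{theorem}\label{thm:char}
Fix $\epsilon>0$. Let the prime $q$ and the real number $X$ tend to infinity, with
\[
X\le q^{\frac12-\epsilon}\qquad\text{or}\qquad q^{\frac12+\epsilon}\le X\le q^{1-\epsilon}.
\]
Let $y$ satisfy \eqref{range}, put $V=V(X,X/y)$, and consider
\begin{equation}\label{normalized}
\frac1{\sqrt{Vy}}\sum_{x<n\le x+y}\chi(n).
\end{equation}

\textup{(i)} For all $x\in[X,2X]$ outside a set of measure $o(X)$, the distribution of \eqref{normalized} as $\chi$ ranges over the characters modulo $q$ tends to the standard complex normal distribution.

\textup{(ii)} For all but $o(q)$ characters $\chi\bmod q$, the distribution of \eqref{normalized} as $x$ ranges uniformly over $[X,2X]$ tends to the same limit.
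\end{theorem}

A standard complex normal variable has independent real and imaginary parts, each normal with mean $0$ and variance $\frac12$. We have $V\to1$ exactly when $\log(X/y)/\sqrt{\log\log X}\to\infty$. Thus the normalization is $\sqrt y$ when $y=X/(\log X)^a$ with $0<a\le1$. At the upper end of \eqref{range}, a positive proportion of the mean square is carried by rare characters, and the limiting variance drops. This is the phenomenon found for the model in \cite{HSX}.

Theorem \ref{thm:char} comes from a general statement. Call a random completely multiplicative function $f$ with $|f|\le1$ \emph{orthogonal up to $N$} if
\[
\E\big[f(m)\overline{f(n)}\big]=\one_{m=n}\qquad\text{for all }m,n\le N.
\]

\begin{theorem}\label{thm:general}
Fix $\epsilon>0$, let $X\to\infty$, and let $y$ satisfy \eqref{range}. Let $f$, which may depend on $X$, be orthogonal up to $X^{2+\epsilon}$. Then
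\[
\frac1{\sqrt{V(X,X/y)\,y}}\sum_{x<n\le x+y}f(n)
\]
is asymptotically a standard complex normal variable in two senses: as $f$ varies, for all $x\in[X,2X]$ outside a set of measure $o(X)$; and as $x$ varies over $[X,2X]$, for all $f$ outside an event of probability $o(1)$.
\end{theorem}

The hypothesis determines four moments of the sum and need not determine the sixth. The exceptional set of $x$ cannot be removed, even if $X^{2+\epsilon}$ is replaced by a larger fixed power of $X$ (see Remark \ref{rem:sharp}).

\begin{corollary}\label{cor:twist}
Let $g$ be any completely multiplicative function of modulus one, such as the Liouville function. The conclusions of Theorem \ref{thm:general} hold for $f(n)=g(n)\chi(n)$, with $\chi$ a random character modulo a prime $q$ and $X\le q^{1/2-\epsilon}$. They also hold for $f(n)=g(n)n^{it}$, with $t$ uniform in $[T,2T]$ and $X\le T^{1/2-\epsilon}$.
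\end{corollary}

\begin{corollary}\label{cor:moments}
In the setting of Theorem \ref{thm:char}, for almost all $x\in[X,2X]$ and every fixed $0<k<1$,
\[
\frac1{q-1}\sum_{\chi\bmod q}\Big|\sum_{x<n\le x+y}\chi(n)\Big|^{2k}\sim\Gamma(k+1)(Vy)^k .
\]
\end{corollary}

Several cases remain open. We do not treat a prescribed $x$, or $X=q^{1/2+o(1)}$. When $\log(X/y)=o(\sqrt{\log\log X})$ our method shows only that the sum is typically $o(\sqrt y)$. Intervals much shorter than $X/\log X$ are also out of its reach, so Lamzouri's conjecture \cite{Lam} for intervals of length $q^{\rho}$ moving over a full period is not addressed.

The proof turns the mechanism behind better than square-root cancellation into a source of Gaussian behavior. As a function of $\log x$, the sum is essentially a trigonometric polynomial with $L=X/y$ frequencies. Nearly all of its mass lies on a sparse set of frequencies $t$, at which a partial Euler product at $\frac12+it$ is unusually large. We sort the frequencies by how large it gets. This splits the sum into many pieces of small variance, each with far more frequencies than all the earlier pieces together. A Lipschitz function of the earlier pieces therefore comes from a family of small entropy. The frequencies of the next piece lie in a sparse set selected by the small primes, and this set is random enough to avoid the large Fourier coefficients of \emph{every} member of that family. So the pieces form an approximate martingale difference sequence in the variable $x$, whatever phases the large primes give to their coefficients. Fourth moments then suffice, as in \cite{SX}. The restriction $L\le\log X$ arises because the small primes supply only about $\log X$ random bits.

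The principle that a thin spectrum can force a Gaussian law goes back to Foia\c s and Str\u atil\u a \cite{FS}. Playing entropy against a random choice of frequencies is the idea of Bourgain's work on $\Lambda(p)$ sets \cite{Bourgain}. Barriers for Euler products, and their transfer to arithmetic families, come from \cite{HarperLow,HarperTypical,ABR}, and are used for short intervals in \cite{Caich,HSX}.

Section \ref{sec:mart} gives a form of the martingale central limit theorem. Section \ref{sec:app} states our main technical result, Theorem \ref{thm:smooth}, and deduces the results above. Section \ref{sec:sort} reduces Theorem \ref{thm:smooth} to two propositions. The approximate martingale property is proved in Section \ref{sec:sparse}, and the moment estimates in Section \ref{sec:moments}.

\section{A central limit theorem for approximate martingales}\label{sec:mart}

McLeish's proof \cite{McLeish} of the martingale central limit theorem tests each increment against only one function of the past. We need a variant in which that function is bounded and Lipschitz. Given $s\ge0$, fix $g_s\in C_c^\infty(\R)$ with $g_s(b)=e^{b/2}$ for $-1\le b\le s+2$.

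\begin{lemma}\label{lem:mart}
Let $\xi_1,\dots,\xi_J$ be real random variables with finite fourth moments, and put
\[
\Psi_j=e^{i(\xi_1+\dots+\xi_j)}g_s(\xi_1^2+\dots+\xi_j^2),\qquad\Psi_0=1 .
\]
Then
\[
\E\big[e^{i(\xi_1+\dots+\xi_J)}\big]-e^{-s/2}\ll_s\sum_j\big|\E[\xi_j\Psi_{j-1}]\big|+\sum_j\E\big[|\xi_j|^3+\xi_j^4\big]+\E\Big|\sum_j\xi_j^2-s\Big| .
\]
\end{lemma}

\begin{proof}
Write $a_j=\xi_1+\dots+\xi_j$ and $b_j=\xi_1^2+\dots+\xi_j^2$. Taylor's formula gives
\[
\Psi_j-\Psi_{j-1}=i\xi_j\Psi_{j-1}+e^{ia_{j-1}}\big(g_s'-\tfrac12g_s\big)(b_{j-1})\,\xi_j^2+O_s\big(|\xi_j|^3+\xi_j^4\big).
\]
The middle terms vanish unless $b_J>s+1$, so their sum is $\ll_s b_J\one_{b_J>s+1}\ll_s|b_J-s|$. Also $\Psi_J=e^{ia_J}e^{s/2}+O_s(|b_J-s|)$. Sum over $j$ and take expectations.
\end{proof}

\section{Application to character sums: Proofs of Theorems \ref{thm:char} and \ref{thm:general}}\label{sec:app}

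From now on $0<\epsilon<1$ is fixed and $\ell=\log\log X$. Fix $\kappa\in C_c^\infty(\R)$ with $\int|\kappa|^2=2\pi$. Fix also a smooth function $\omega$ with $|\omega|=1$ and $\omega^{(k)}(t)\ll_k\log^k(2+|t|)$. For $2\le L\le\ell\log X$ define
\[
\widehat K(t)=\frac{\kappa(t/L)\,\omega(t)}{\sqrt L},\qquad K(u)=\frac1{2\pi}\int_\R\widehat K(t)e^{itu}\,dt .
\]
Then $\int|K|^2=1$ and $K\ll\sqrt L$. Repeated integration by parts shows that, for fixed $c>0$,
\begin{equation}\label{decay}
|K(u)|+|K'(u)|\ll_c|u|^{-20}\qquad(|u|\ge c\log X).
\end{equation}

\begin{theorem}\label{thm:smooth}
Let $f$ be orthogonal up to $X^{2+\epsilon}$, let $2\le L\le\ell\log X$, and put
\[
F(v)=\sum_{n\le X^{1+\epsilon/5}}\frac{f(n)}{\sqrt n}\,K\Big(v+\log\frac Xn\Big).
\]
Define $\widetilde F$ in the same way from an independent copy $\widetilde f$ of $f$. Fix an interval $\CI\subset[0,2\pi]$ of positive length, and $A>0$. Then, as $X\to\infty$,
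\[
\sup_{|\zeta|,|\zeta'|\le A}\Big|\frac1{|\CI|}\int_\CI e^{i\Re(\zeta F(v)+\zeta'\widetilde F(v))}\,dv-e^{-V(X,L)(|\zeta|^2+|\zeta'|^2)/4}\Big|
\]
tends to $0$ in probability.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:general}]
Write $S(x)=y^{-1/2}\sum_{x<n\le x+y}f(n)$, $V=V(X,X/y)$ and $x=Xe^v$. Divide $[0,\log2]$ into intervals $\CI=[v_0,v_0+\eta]$ of a small fixed length. On each, take $L=Xe^{v_0}/y$ and $\omega=1$. Then $V(X,L)=V+o(1)$ and $K(u)=\sqrt L\,k(Lu)$ for a Schwartz function $k$. Choose $\kappa$ so that $\int|k-\one_{[-1,0]}|^2\le\eta$. Orthogonality gives
\begin{equation}\label{smoothing}
\E|S(Xe^v)-F(v)|^2\ll\eta+o(1)\qquad(v\in\CI).
\end{equation}
On $\CI$ the uniform distributions of $x$ and of $v$ differ by $O(\eta)$ in total variation. Apply Theorem \ref{thm:smooth} and let $\eta\to0$. With $\E_x$ denoting the average over $[X,2X]$, we find that
\begin{equation}\label{twocopies}
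\E_x\,e^{i\Re(\zeta S(x)+\zeta'\widetilde S(x))}-e^{-V(|\zeta|^2+|\zeta'|^2)/4}\longrightarrow0
\end{equation}
in probability, uniformly for bounded $\zeta,\zeta'$.

Taking $\zeta'=0$ shows that $\E_f|\E_xe^{i\Re\zeta S}-e^{-V|\zeta|^2/4}|\to0$. Taking expectations in \eqref{twocopies} with $\zeta'=0$ and with $\zeta'=-\zeta$ shows that $\E_x|\E_fe^{i\Re\zeta S}-e^{-V|\zeta|^2/4}|^2\to0$. Since $V\gg_\epsilon1$, we may replace $\zeta$ by $\zeta/\sqrt V$. The distance between characteristic functions in $L^1(\mathbb C,e^{-|\zeta|^2})$ metrizes convergence in distribution, so Markov's inequality gives both conclusions.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:char}]
A random character modulo $q$ is orthogonal up to $q-1$, so the range $X\le q^{1/2-\epsilon}$ is covered by Theorem \ref{thm:general}. In the other range we treat separately the characters with $\chi(-1)=(-1)^a$, for $a=0,1$. Each family is orthogonal up to $(q-1)/2$, so \eqref{smoothing} still holds. It suffices to prove \eqref{twocopies}.

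We may ignore the principal character. Over the others, $\sum_{n\le N}\chi(n)$ has mean square $\ll N$ for every $N$, by periodicity. By partial summation and \eqref{decay}, extending the sum $F(v)$ to all $n$ changes it by $o(1)$ in mean square. The Dirichlet series for $L(\frac12+it,\chi)$ converges locally uniformly. Hence the extended sum is
\[
\frac1{2\pi}\int L(\tfrac12+it,\chi)\frac{\kappa(t/L)}{\sqrt L}\,x^{it}\,dt
=\frac{\varepsilon_\chi}{2\pi}\int L(\tfrac12+it,\overline\chi)\frac{\kappa(-t/L)\,\omega_a(t)}{\sqrt L}\Big(\frac qx\Big)^{it}dt ,
\]
by the functional equation. Here $|\varepsilon_\chi|=1$ and
\[
\omega_a(t)=\pi^{-it}\,\Gamma\big(\tfrac14+\tfrac a2+\tfrac{it}2\big)\big/\Gamma\big(\tfrac14+\tfrac a2-\tfrac{it}2\big),
\]
which is an admissible choice of $\omega$ by Stirling's formula.

Put $X^*=q/(2X)$, so that $q^\epsilon/2\le X^*\le q^{1/2-\epsilon}$. Expand the last $L$-function and truncate as before. Up to $o(1)$ in mean square, we obtain $\varepsilon_\chi$ times a sum of the type in Theorem \ref{thm:smooth}, with $\overline\chi$, $X^*$ and $\log2-v$ in place of $f$, $X$ and $v$. We have $L\ll_\epsilon\log X^*$ and $V(X^*,L)=V+o(1)$. The root numbers are absorbed by the supremum over $\zeta$ and $\zeta'$, and \eqref{twocopies} follows.
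\end{proof}

\begin{proof}[Deduction of the corollaries]
Multiplication by $g$ preserves orthogonality. For $n^{it}$, add to $t$ an independent variable with characteristic function $\max(0,1-X^{2+\epsilon}|u|)$. Since $X^{2+\epsilon}=o(T)$, this changes the law of $t$ by $o(1)$ in total variation. It also makes $n^{it}$ orthogonal up to $X^{2+\epsilon}$. This proves Corollary \ref{cor:twist}. Corollary \ref{cor:moments} follows from Theorem \ref{thm:char}(i), because \eqref{normalized} has bounded mean square over $\chi$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $f$ be Steinhaus, take $x=X$ and $y=X/\log X$, and fix $k>4A$. Split the primes above $\sqrt{2X}$ into $k$ classes, each containing a prime factor of a positive proportion of the integers in $(x,x+y]$. Write $S(x)=T_0+T_1+\dots+T_k$ accordingly, where $T_0$ collects the integers with no such factor. By \cite[Theorem 3.1, Lemma 3.3 and Proposition 4.1]{SX}, applied to linear combinations, the $T_j$ are asymptotically independent Gaussians. Multiply the law of $f$ by the density $1+\Re\prod_{j=1}^k(T_j/|T_j|)$. If $m,n\le X^A$, some class contains no prime factor of $mn$. Rotating the values of $f$ on that class shows that $f$ is still orthogonal up to $X^A$. However, for real $\zeta$ the characteristic function of $S(x)$ changes by $i^k\,\E[e^{i\zeta\Re T_0}]\prod_{j\ge1}\E[J_1(\zeta|T_j|)]+o(1)$, where $J_1$ is the Bessel function. For small fixed $\zeta>0$ this does not tend to zero.
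\end{remark}

\section{Sorting the frequencies: Proof of Theorem \ref{thm:smooth}}\label{sec:sort}

Put
\[
\sigma=\sqrt{\ell/2},\qquad\Delta=\ell^{1/3},\qquad d=\lfloor\ell/\Delta\rfloor-1,\qquad d_0=\lfloor\ell^{1/12}\rfloor,
\]
\[
z=\exp(\ell^3),\qquad P_i=\exp(e^{i\Delta}),\qquad P=P_d,\qquad D=\frac{\log X}{\log P}.
\]
Thus $e^\Delta\le D\le e^{2\Delta}$, so $D$ exceeds every power of $\ell$ but is $e^{o(\sigma)}$. Call an integer \emph{smooth} if all its prime factors are at most $P$, and \emph{rough} if they all exceed $P$. Define
\[
Z_0(t)=\sum_{p\le z}\frac{f(p)}{p^{1/2+it}}+\frac12\sum_{p\le P}\frac{f(p)^2}{p^{1+2it}},\qquad
Z_i(t)=\sum_{z<p\le P_i}\frac{f(p)}{p^{1/2+it}}\quad(1\le i\le d),
\]
and $Y_i(t)=\Re Z_i(t)-i\Delta$ for $0\le i\le d$. We sort the frequencies $t$ by the size of $\max_{1\le i\le d}Y_i(t)$.

It is enough to prove the theorem along subsequences on which $(\log L)/2\sigma$ tends to a limit $\lambda\in[0,\infty]$. Let $\mu$ be the law of the absolute value of a standard real normal variable, so that $V(X,L)\to\mu([0,\lambda))$. Fix a small $\gamma>0$. Choose disjoint compact intervals $[\alpha_j,\beta_j]\subset(0,\infty)\setminus\{\lambda\}$, for $1\le j\le J$, listed in \emph{decreasing} order, whose measures $\mu_j=\mu([\alpha_j,\beta_j])$ satisfy
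\[
0<\mu_j\le\gamma,\qquad\sum_j\mu_j\ge1-\gamma .
\]
Call $j$ \emph{high} if $\alpha_j>\lambda$, and \emph{low} if $\beta_j<\lambda$. For low $j$ there is $c>0$ with
\begin{equation}\label{low}
e^{2\beta_j\sigma}\le Le^{-c\sigma}.
\end{equation}

Let $\mathcal A_j$ be the set of $(Y_0,\dots,Y_d)\in[-\ell,\ell]^{d+1}$ such that
\[
|Y_0|\le\Delta,\qquad\max_{1\le i\le d_0}Y_i\ge\ell^{1/6}+1,\qquad\alpha_j\sigma\le\max_{1\le i\le d}Y_i\le\beta_j\sigma .
\]
Fix a probability density $\varrho$ supported in $[-1,1]$ with $\widehat\varrho(\theta)\ll e^{-\sqrt{|\theta|}}$ (a Gevrey bump function), and put
\[
w_j(t)=\big(\one_{\mathcal A_j}*\varrho^{\otimes(d+1)}\big)(Y_0(t),\dots,Y_d(t)).
\]
For large $X$ these weights have disjoint supports. They lie in $[0,1]$, and $w_j(t)\ne0$ implies
\begin{equation}\label{support}
|Y_0(t)|\le\Delta+1,\qquad\max_{1\le i\le d_0}Y_i(t)\ge\ell^{1/6},\qquad\alpha_j\sigma-1\le\max_{1\le i\le d}Y_i(t)\le\beta_j\sigma+1 .
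\end{equation}

Fix a smooth $\psi:\R\to[0,1]$ that is supported in $[\frac12,1+\frac\epsilon{10}]$ and equals $1$ near $1$. Define
\[
\CE^\flat(t)=\sum_{\substack{m\le X^{\epsilon/10}\\ m\text{ smooth}}}\frac{f(m)}{m^{1/2+it}},\qquad
R(t)=\sum_{r\text{ rough}}\frac{f(r)}{r^{1/2+it}}\,\psi\Big(\frac{\log r}{\log X}\Big),
\]
\[
G_j(t)=\widehat K(t)\,w_j(t)\,\CE^\flat(t)R(t)X^{it},\qquad F_j(v)=\frac1{2\pi}\int G_j(t)e^{itv}\,dt .
\]
Define $\widetilde F_j$ in the same way from $\widetilde f$.

\begin{proposition}\label{prop:moments}
The following estimates hold uniformly in $v$.

\textup{(1)} For all real $v$ we have $\E|F_j(v)|^2\ll1$. For $v\in[0,2\pi]$,
\[
\E\Big|F(v)-\sum_jF_j(v)\Big|^2\le\gamma+o(1).
\]

\textup{(2)} For low indices, at any point $v\in[0,2\pi]$,
\[
\E[F_i\overline{F_j}]=\mu_j\delta_{ij}+o(1),\qquad
\E[F_iF_j\overline{F_kF_l}]=\mu_i\mu_j(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+o(1).
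\]

\textup{(3)} For fixed $\varphi\in C_c^\infty(\R)$, uniformly in $k\in\Z$,
\[
\E\Big|\int G_j(t)\varphi(t-k)\,dt\Big|^4\ll_\varphi L^{-2}e^{2\beta_j\sigma+O(\Delta)} .
\]
\end{proposition}

\begin{proposition}\label{prop:mart}
\textup{(1)} If $j$ is high, then $F_j$ vanishes identically with probability $1-o(1)$.

\textup{(2)} If $j$ is low and $\Psi$ is a fixed bounded Lipschitz function on $\mathbb C^{2(j-1)}$, then
\[
\E\Big|\int_\CI F_j(v)\,\Psi\big((F_i(v),\widetilde F_i(v))_{i<j}\big)\,dv\Big|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:smooth}]
Since $\E\int_\CI|F|\ll1$, it suffices by equicontinuity to treat fixed $\zeta,\zeta'$. Put $s=\frac12\mu([0,\lambda))(|\zeta|^2+|\zeta'|^2)$, and for low $j$ put $\xi_j=\Re(\zeta F_j+\zeta'\widetilde F_j)$. All sums below are over low $j$, and the implied constants do not depend on $\gamma$. By part (1) of both propositions, replacing $\Re(\zeta F+\zeta'\widetilde F)$ by $\sum\xi_j$ changes the integral in the theorem by $O(\sqrt\gamma)+o(1)$ in mean.

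We have $\sum\mu_j=\mu([0,\lambda))+O(\gamma)$ and $\sum\mu_j^2\le\gamma$. By Proposition \ref{prop:moments}(2) and the independence of $f$ and $\widetilde f$, each of
\[
\sum\big(|F_j|^2-\mu_j\big),\qquad\sum F_j^2,\qquad\sum F_j\widetilde F_j,\qquad\sum F_j\overline{\widetilde F_j}
\]
has mean square $O(\gamma)+o(1)$. Hence $\E|\sum\xi_j^2-s|\ll\sqrt\gamma+o(1)$. Likewise $\sum\E\xi_j^4\ll\gamma+o(1)$, and so $\sum\E|\xi_j|^3\ll\sqrt\gamma+o(1)$ by Cauchy--Schwarz.

Apply Lemma \ref{lem:mart} with $f$ and $\widetilde f$ fixed and $v$ uniform in $\CI$, and then average over $f$ and $\widetilde f$. Each $\Psi_{j-1}$ is a fixed bounded Lipschitz function of the $F_i$ and $\widetilde F_i$ with $i<j$. So the first error term in the lemma is $o(1)$ in mean, by Proposition \ref{prop:mart}(2) applied to both copies and to $\Psi_{j-1}$ and its conjugate. The total error is $O(\sqrt\gamma)+o(1)$ in mean, and we let $\gamma\to0$.
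\end{proof}

\section{Sparse spectra: Proof of Proposition \ref{prop:mart}}\label{sec:sparse}

By the prime number theorem and partial summation, $\sum_{a<p\le b}p^{-1-i\tau}$ equals $\int_a^b u^{-1-i\tau}\,du/\log u$ up to an error $O((1+|\tau|)e^{-c\sqrt{\log a}})$. In view of the choice of $z$, this gives
\begin{equation}\label{pnt}
\sum_{a<p\le b}\frac1{p^{1+i\tau}}\ll\frac1{|\tau|\log a}\qquad\big(z\le a\le b,\quad0<|\tau|\le(\log X)^2\big).
\end{equation}

Fix an integer $Q\ge1$. For $1\le I\le d$ and $0\le H\le\ell$, let $\Lambda(I,H)$ be the random set of integers $|k|\le(\log X)^{3/2}$ such that $Y_i(t)\ge H$ for some $1\le i\le I$ and some $t\in[k-Q,k+Q]$. The next lemma bounds its correlations as if its elements were chosen independently.

\begin{lemma}\label{lem:sparse}
Let $X$ be large. Let $k_1,\dots,k_n$ be integers, any two at distance at least $2Q+3$, and suppose that $n\ell^2e^{I\Delta}\le\log X$. Then
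\[
\PP\big(k_1,\dots,k_n\in\Lambda(I,H)\big)\le(\ell^2e^{-2H})^n .
\]
\end{lemma}

\begin{proof}
Specify for each $k_a$ an index $i_a\le I$ that witnesses its membership. There are at most $d^n$ choices. Put
\[
s_a=i_a\Delta,\qquad\theta_a=(s_a+H)^2/s_a,\qquad\nu_a=\lfloor\theta_a\rfloor\le\ell^2 .
\]
The entire function $Z_{i_a}$ has modulus at least $s_a+H$ at a point of $[k_a-Q,k_a+Q]$. Let $\Omega_a$ be the rectangle $|\Re t-k_a|\le Q+1$, $|\Im t|\le e^{-s_a}$. The mean value inequality on a disc of radius $e^{-s_a}$ gives
\begin{equation}\label{submean}
1\ll_Q\frac{e^{s_a}}{(s_a+H)^{2\nu_a}}\cdot\frac1{|\Omega_a|}\int_{\Omega_a}|Z_{i_a}|^{2\nu_a}.
\end{equation}

Fix points $t_a\in\Omega_a$. The product $\prod_aZ_{i_a}(t_a)^{\nu_a}$ is a linear combination of values $f(m)$ with $m\le X$. Its mean square is therefore the sum of the squared moduli of its coefficients. This can only increase if the $f(p)$ are replaced by independent standard complex Gaussians, since distinct monomials in these are orthogonal and have norm at least $1$.

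After that replacement, $(Z_{i_a}(t_a))_a$ is a complex Gaussian vector, with covariance matrix $\Sigma$ say. The diagonal entries of $\Sigma$ are $s_a-3\log\ell+O(1)$. By \eqref{pnt} and partial summation, the other entries are $\ll\ell^{-3}|\Re(t_a-t_b)|^{-1}$, and their absolute values sum to $O(\ell^{-2})$ in each row. So $\operatorname{diag}(s_a)-\Sigma$ is positive definite. Add an independent complex Gaussian vector with this covariance. By the mean value property and Jensen's inequality, this does not decrease the mean square of a holomorphic polynomial. The coordinates are now independent, and we conclude that
\[
\E\prod_a|Z_{i_a}(t_a)|^{2\nu_a}\le\prod_a\nu_a!\,s_a^{\nu_a}.
\]
Multiply the inequalities \eqref{submean} and take expectations. By Stirling's formula each $a$ contributes a factor
\[
\ll_Qe^{s_a}\nu_a!\,\theta_a^{-\nu_a}\ll\sqrt{\theta_a}\,e^{s_a-\theta_a}\ll\ell e^{-2H}.
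\]
Since $d=o(\ell)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
The function $\widehat K$ is supported in $|t|\ll L$. Take $n=1$ and $I=d$ in the lemma, which is allowed because $\ell^2\le D$. By \eqref{support},
\begin{equation}\label{count}
\E\,\#\{k\in\Z:\ G_j\not\equiv0\text{ on }[k-Q,k+Q]\}\ll_QL\ell^2e^{-2\alpha_j\sigma}.
\end{equation}
For high $j$ this is $o(1)$, which proves (1).

Now let $j$ be low. Choose $\beta_j<\theta<\theta'<\min(\lambda,\alpha_{j-1})$, where $\alpha_0=\infty$, and put
\[
N=Le^{-2\theta\sigma},\qquad N'=Le^{-2\theta'\sigma}.
\]
For some $c>0$ we then have
\begin{equation}\label{sizes}
1\le N'\le Ne^{-c\sigma},\qquad N\le e^{-c\sigma}\log X .
\end{equation}
Fix a small $\delta>0$. Implied constants may depend on $J$ and $\Psi$, but not on $\delta$ unless indicated. Norms are taken in $L^2([0,2\pi],dv/2\pi)$.

\smallskip
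\emph{Step 1: trigonometric polynomials.} Choose $\varphi\in C_c^\infty(\R)$ such that $\widehat\varphi(v)=\int\varphi(t)e^{-itv}\,dt$ satisfies
\[
\Big\|\,|\widehat\varphi(v)-1|+\sum_{n\ne0}|\widehat\varphi(v+2\pi n)|\,\Big\|\le\delta .
\]
For $\widehat\varphi$ one may take $\one_{[0,2\pi]}$ convolved with a narrow band-limited Schwartz approximate identity. Let $\varphi$ be supported in $[-Q,Q]$, and put $a_{i,k}=\frac1{2\pi}\int G_i(t)\varphi(t-k)\,dt$. Poisson summation gives
\[
T_i(v):=\sum_ka_{i,k}e^{ikv}=\sum_n\widehat\varphi(v+2\pi n)F_i(v+2\pi n).
\]
By Proposition \ref{prop:moments}(1) we have $\E\|T_i-F_i\|^2\ll\delta^2$. Define $\widetilde T_i$ likewise. Only frequencies $k\ll_\delta L$ occur.

By \eqref{support}, the coefficients $a_{j,k}$ vanish outside $\Lambda=\Lambda(d_0,\ell^{1/6})$. They are also well spread, since Proposition \ref{prop:moments}(3) gives
\begin{equation}\label{flat}
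\E\sum_{k:\ |a_{j,k}|^2>1/N}|a_{j,k}|^2\le N\sum_k\E|a_{j,k}|^4\ll_\delta e^{2(\beta_j-\theta)\sigma+O(\Delta)}=o(1).
\end{equation}

\smallskip
\emph{Step 2: the entropy of the past.} By \eqref{count} and Markov's inequality, outside an event of probability $O(\delta^2)+o(1)$ every $T_i$ and $\widetilde T_i$ with $i<j$ has at most $N'$ frequencies and norm at most $1/\delta$. Such polynomials have a $\delta$-net of size $(C_\delta L)^{N'}(3/\delta^2)^{2N'}$, which is $e^{o(N)}$ by \eqref{sizes}. Substituting elements of the net into $\one_\CI\Psi$ produces a deterministic family $\mathcal H$ of $e^{o(N)}$ uniformly bounded functions. Outside the exceptional event, some $\Theta\in\mathcal H$ satisfies
\begin{equation}\label{net}
\big\|\one_\CI\Psi\big((F_i,\widetilde F_i)_{i<j}\big)-\Theta\big\|\ll\delta+\sum_{i<j}\big(\|T_i-F_i\|+\|\widetilde T_i-\widetilde F_i\|\big).
\end{equation}

\smallskip
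\emph{Step 3: the set $\Lambda$ avoids the large Fourier coefficients.} For $\Theta\in\mathcal H$ put
\[
c_k=\frac1{2\pi}\int_0^{2\pi}\Theta(v)e^{ikv}\,dv,\qquad u_k=\min(1,N|c_k|^2).
\]
Then $\sum u_k\ll N$ by Parseval. We claim that, with probability $1-o(1)$,
\begin{equation}\label{avoid}
\sum_{k\in\Lambda}u_k\le\delta^4N\qquad\text{for every }\Theta\in\mathcal H .
\end{equation}
Let $n=\lfloor\delta^4N/(4Q+6)\rfloor$. If the inequality fails for $\Theta$, then the elements of $\Lambda$ in some residue class modulo $2Q+3$ have $\sum u_k\ge2n$. Since $u_k\le1$, the sum of $u_{k_1}\cdots u_{k_n}$ over ordered tuples of distinct such elements is at least $n^n$.

We have $d_0\Delta\le\ell^{5/12}=o(\sigma)$, so \eqref{sizes} allows us to use Lemma \ref{lem:sparse} with this $n$ and $I=d_0$. It bounds the expectation of the sum over tuples by $(CN\ell^2e^{-2\ell^{1/6}})^n$. So the probability of failure for a given $\Theta$ is at most
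\[
(2Q+3)\big(C_\delta\ell^2e^{-2\ell^{1/6}}\big)^n\le e^{-N}
\]
for large $X$. A union bound over $\mathcal H$ proves the claim.

\smallskip
\emph{Step 4: conclusion.} Assume \eqref{avoid}, and let $\Theta\in\mathcal H$. We split the sum $\frac1{2\pi}\int_0^{2\pi}T_j\Theta=\sum_{k\in\Lambda}a_{j,k}c_k$ into three parts. The terms with $|a_{j,k}|^2>1/N$ contribute $o(1)$ in mean, uniformly in $\Theta$, by \eqref{flat} and Cauchy--Schwarz. The terms with $|c_k|\le\delta|a_{j,k}|$ contribute at most $\delta\|T_j\|^2$. Every remaining term has
\[
|a_{j,k}|^2\le\min\Big(\frac1N,\frac{|c_k|^2}{\delta^2}\Big)\le\frac{u_k}{\delta^2N},
\]
so by \eqref{avoid} and Cauchy--Schwarz these terms contribute $O(\delta)$.

Combine this with \eqref{net} and with $\E\|T_j-F_j\|^2\ll\delta^2$, and use Cauchy--Schwarz on the exceptional events. The expectation in (2) is then $O(\delta)+o(1)$. Since $\delta$ is arbitrary, the proof is complete.
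\end{proof}

\section{Fourth moments: Proof of Proposition \ref{prop:moments}}\label{sec:moments}

Write $\E_0$ for expectation when $f$ is a Steinhaus function. Put
\[
\CE(t)=\prod_{p\le P}\Big(1-\frac{f(p)}{p^{1/2+it}}\Big)^{-1},\qquad M=\E_0|\CE(t)|^2=\prod_{p\le P}\Big(1-\frac1p\Big)^{-1}\asymp\log P=e^{d\Delta}.
\]
Expanding the logarithm shows that
\begin{equation}\label{Esize}
|\CE(t)|\asymp e^{Y_0(t)+\Re Z_d(t)}\asymp Me^{Y_0(t)+Y_d(t)} .
\end{equation}

\subsection{Passing to the Steinhaus model}
Let $\tau_k$ be the $k$-fold divisor function. We use the standard inequality $\E_0|\sum a_nf(n)|^{2k}\le(\sum\tau_k(n)|a_n|^2)^k$, which follows from Cauchy--Schwarz. Rankin's trick with exponent $1/\log P$ gives
\begin{equation}\label{rankin}
\sum_{\substack{m>X^c\\ m\text{ smooth}}}\frac{\tau_k(m)}m\ll_k(\log X)^{O_k(1)}e^{-cD}.
\end{equation}
So the fixed Steinhaus moments of $\CE$, $\CE^\flat$ and $R$ are $e^{O(\ell)}$, and those of $\CE-\CE^\flat$ are $O(e^{-\ell^3})$.

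Define $G_*$ and $F_*$ like $G_j$ and $F_j$, but with the weight $1$. For $v\in[0,2\pi]$, the coefficients of $f(n)$ in $F(v)$ and $F_*(v)$ agree unless $|\log(n/X)|\ge c\log X$ or $n$ has a smooth divisor above $X^c$. Here $c>0$ depends on $\epsilon$ and $\psi$. By orthogonality, \eqref{decay} and \eqref{rankin},
\begin{equation}\label{Fstar}
\E|F(v)-F_*(v)|^2=o(1).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let the indices $a,b,a',b'$ lie in $\{*,1,\dots,J\}$. Uniformly in real $t_1,\dots,t_4$, the expectations of
\[
G_a(t_1)\overline{G_{a'}(t_2)}\qquad\text{and}\qquad G_a(t_1)G_b(t_2)\overline{G_{a'}(t_3)G_{b'}(t_4)}
\]
change by $O(e^{-\ell^2})$ if $f$ is replaced by a Steinhaus function and $\CE^\flat$ by $\CE$.
\end{lemma}

\begin{proof}
Each product is $A\overline B$ times at most four weights. Here $A$ and $B$ are linear combinations of the $f(n)$ with $n\le X^{2+2\epsilon/5}$, and $\E_0|A|^4+\E_0|B|^4\le e^{O(\ell)}$. In particular $\E|AB|\le e^{O(\ell)}$ in both models.

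Express the weights by Fourier inversion. The Fourier transform of $\one_{\mathcal A_j}*\varrho^{\otimes(d+1)}$ is at most $(C\ell)^{d+1}\prod_ie^{-\sqrt{|\theta_i|}}$ in modulus. Its integral is thus at most $e^{O(\ell)}$, and the region where some $|\theta_i|>\ell^5$ contributes $O(e^{-2\ell^2})$. It remains to compare the two expectations of $A\overline Be^{iW}$, where $W$ is a real linear combination of $O(\ell)$ quantities $\Re Z_i(t)$ with coefficients at most $\ell^5$.

Let $n=\lceil\ell^{14}\rceil$, and replace $e^{iW}$ by its Taylor polynomial of degree $2n-1$. The error in $A\overline Be^{iW}$ is at most $(|A|^2+|B|^2)W^{2n}/(2n)!$. Since $P^{4n}=X^{o(1)}$, the main term and this majorant are both linear combinations of products $f(m_1)\overline{f(m_2)}$ with $m_1,m_2\le X^{2+\epsilon}$. So each has the same expectation in the two models. In the Steinhaus model, $W$ is a sum over $p\le P$ of independent centered variables of size $O(\ell^6/\sqrt p)$. Hoeffding's inequality gives $\E_0W^{4n}\le(Cn\ell^{13})^{2n}$, so the majorant has expectation at most $e^{O(\ell)}(C\ell^{13}/n)^n\le e^{-2\ell^2}$. Finally, H\"older's inequality allows us to replace $\CE^\flat$ by $\CE$.
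\end{proof}

After integration over $|t_a|\ll L$, these errors are smaller than any power of $1/\log X$. By \eqref{Fstar}, it therefore suffices to prove Proposition \ref{prop:moments} for a Steinhaus function, with $\CE$ in place of $\CE^\flat$ and $F_*$ in place of $F$. We do so in the rest of this section.

\subsection{The small primes}
Put
\[
U_j=\frac1{2\pi M}\int|\widehat K(t)\,w_j(t)\,\CE(t)|^2\,dt .
\]

\begin{lemma}\label{lem:small}
Uniformly in $t$, the following hold.

\textup{(1)} $\E_0[|\CE(t)|^2w_j(t)^k]=(\mu_j+o(1))M$ for $k=1,2$.

\textup{(2)} For fixed $Q$,
\[
\int_{|t'-t|\le Q}\E_0\big[|w_j\CE(t)|^2|w_j\CE(t')|^2\big]\,dt'\ll_QM^2e^{2\beta_j\sigma+O(\Delta)} .
\]

\textup{(3)} If $j$ is low, then $\E_0(U_j-\mu_j)^2=o(1)$.

\textup{(4)} $\E_0\int|(\widehat Kw_j\CE)'|^2=o(M\log^2X)$.
\end{lemma}

\begin{proof}
Tilt the Steinhaus measure by a density proportional to $|\CE(t)|^2|\CE(t')|^2$, where $\tau=t-t'$ satisfies $1\le|\tau|\le(\log X)^2$. The $f(p)$ remain independent, with densities
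\[
1+2p^{-1/2}\Re\big(f(p)(p^{-it}+p^{-it'})\big)+O(1/p).
\]
Up to errors $O(p^{-3/2})$, the variables $\Re f(p)p^{-1/2-it}$ and $\Re f(p)p^{-1/2-it'}$ have means $(1+\cos(\tau\log p))/p$, variances $1/(2p)$ and covariance $\cos(\tau\log p)/(2p)$. By \eqref{pnt}, each $Y_i$ has mean $O(\log\ell)$ and variance $i\Delta/2+O(\log\ell)$. For $i\ge1$ the covariance of $Y_i(t)$ and $Y_i(t')$ is $o(1)$.

We use the invariance principle \cite[Theorem 7.1.4]{EK}: partial sums of independent, centered, uniformly small vectors, whose covariance matrices up to time $s$ add up to $s$ times the identity in the limit, converge to Brownian motion. It shows that the paths $Y_{\lfloor sd\rfloor}(t)/\sigma$ and $Y_{\lfloor sd\rfloor}(t')/\sigma$ converge to independent standard Brownian motions on $[0,1]$. The maximum of such a motion has law $\mu$. In the same way $\max_{1\le i\le d_0}Y_i/\sqrt{d_0\Delta/2}$ has limit law $\mu$, and $\ell^{1/6}=o(\sqrt{d_0\Delta})$. By Chebyshev's inequality $|Y_0|\le\Delta-1$ with probability $1-o(1)$. So, with probability $1-o(1)$, the weight $w_j$ equals the indicator of the event $\max_{1\le i\le d}Y_i/\sigma\in[\alpha_j,\beta_j]$. Therefore, uniformly in our range of $\tau$,
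\begin{equation}\label{pair}
\E_0\big[|w_j\CE(t)|^2|w_j\CE(t')|^2\big]=(\mu_j^2+o(1))\,\E_0\big[|\CE(t)|^2|\CE(t')|^2\big].
\end{equation}
The same argument with the single tilt $|\CE(t)|^2$ proves (1).

For (2), let $i\ge1$ be the least index with $|\tau|\ge e^{-i\Delta}$, or $i=d$ if no index up to $d$ has this property. By \eqref{support} and \eqref{Esize}, the quantity inside the expectation is at most
\[
e^{2i\Delta+2\beta_j\sigma+O(\Delta)}\exp\big(2\Re Z_d(t)+2\Re(Z_d-Z_i)(t')\big).
\]
We have $\E_0\exp(2\Re\sum c_pf(p))\le\exp(\sum|c_p|^2)$ for any coefficients $c_p$. Together with \eqref{pnt} for $a=P_i$, this shows that the last exponential has mean $\ll e^{i\Delta+2(d-i)\Delta}$. So the integrand is $\ll M^2e^{i\Delta+2\beta_j\sigma+O(\Delta)}$. The $\tau$ belonging to a given $i$ have measure $\ll_Qe^{-(i-1)\Delta}$, and summing over $i\le d$ proves (2).

For (3), we have $\E_0U_j\to\mu_j$ by (1). In $\E_0U_j^2$, the pairs with $|\tau|\le1$ contribute $o(1)$, by (2) and \eqref{low}. For the other pairs we use \eqref{pair}. The convolution formula for Poisson kernels and \eqref{pnt} give
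\[
\frac{\E_0[|\CE(t)|^2|\CE(t')|^2]}{M^2}=\prod_{p\le P}\sum_{k\in\Z}\frac{p^{ik\tau}}{p^{|k|}}\sim\prod_{p\le z}\sum_{k\in\Z}\frac{p^{ik\tau}}{p^{|k|}}=\sideset{}{'}\sum_{a,b}\frac{(a/b)^{i\tau}}{ab}.
\]
The last sum is over coprime $a,b$ with no prime factor above $z$. It is positive, so we may restore the pairs with $|\tau|\le1$, and obtain
\[
\E_0U_j^2\le o(1)+(\mu_j^2+o(1))\sideset{}{'}\sum_{a,b}\frac1{ab}\Big|\frac1{2\pi}\int|\kappa(t)|^2(a/b)^{iLt}\,dt\Big|^2 .
\]
The term $a=b=1$ equals $1$. For each $a$ we have $\sum_{b\ne a}b^{-1}(1+L|\log(a/b)|)^{-10}\ll1/L$. So the other terms contribute $\ll(\log z)/L$, which is $o(1)$ by \eqref{low}. This proves (3).

For (4), note that $\int|\widehat K'|^2\ll\log^2L$ and $w_j'\ll\sum_{i=0}^d|Z_i'|$. Under the single tilt, each of $Z_i'(t)$ and $\CE'(t)/\CE(t)$ is a sum over $p\le P$ of independent terms with mean $O(\log p/p)$ and variance $O(\log^2p/p)$. Its mean square is thus $\ll\log^2P$. The expectation in (4) is therefore $\ll Md^2\log^2P$, and $d=o(D)$.
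\end{proof}

\subsection{The large primes}
Let $B$ be a smooth function supported in $[\frac12\log X,2\log X]$, and put $\|B\|_*=\sup|B|+\sup|B'|$. Associate to $B$ the vector $c(r)=r^{-1/2}B(\log r)$, indexed by rough $r$, and the matrix $C=(c(ab))$, indexed by rough $a,b>1$.

\begin{lemma}\label{lem:large}
With $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm op}$ denoting the Hilbert--Schmidt and operator norms,
\begin{align}
\|c\|_2^2&=\frac{1+o(1)}M\int|B|^2+O(P^{-1/4}\|B\|_*^2),\label{ltwo}\\
\|C\|_{\rm HS}^2&\ll\frac DM\int|B|^2+P^{-1/4}\|B\|_*^2,\label{hs}\\
\|C\|_{\rm op}&\ll\frac1M\sup|\widehat B|+P^{-1/4}\|B\|_*.\label{op}
\end{align}
Given four such functions, put $S_a=\sum_rc_a(r)f(r)$ and $\mathcal N=\max_a(\|c_a\|_2+\|C_a\|_{\rm HS})$. Then
\begin{equation}\label{wick}
\begin{split}
\E_0[S_1S_2\overline{S_3S_4}]={}&\langle c_1,c_3\rangle\langle c_2,c_4\rangle+\langle c_1,c_4\rangle\langle c_2,c_3\rangle\\
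&+O\Big(\mathcal N^3\max_a\|C_a\|_{\rm op}+P^{-1/4}\max_a\|B_a\|_*^4\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=P^{-1/2}$ and $\mathcal R(u)=\eta^{-1}\sum1/r$, where the sum is over rough $r>1$ with $u\le\log r\le u+\eta$. The upper bound sieve gives $\mathcal R(u)\ll1/M$ for all $u$. Since $D\to\infty$, the fundamental lemma gives $\mathcal R(u)\sim1/M$ uniformly for $u\ge\frac12\log X$. (See \cite[Theorems 2.2 and 2.5]{HR}.) Replace each logarithm inside $B$ by a variable averaged over the interval of length $\eta$ to its left. Then $\|c\|_2^2$ becomes $\int|B|^2\mathcal R$, and $\|C\|_{\rm HS}^2$ becomes $\iint|B(u+u')|^2\mathcal R(u)\mathcal R(u')\,du\,du'$. The errors are $O(\eta\|B\|_*^2\log^2X)$. This gives \eqref{ltwo} and \eqref{hs}.

For unit vectors $(x_a)$ and $(y_b)$, the same replacement turns $\sum x_ay_bc(ab)$ into
\[
\iint x(u)y(u')B(u+u')\,du\,du'+O(\eta\|B\|_*\log X),\qquad x(u)=\frac1\eta\sum_{u\le\log a\le u+\eta}\frac{x_a}{\sqrt a},
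\]
with $y(u)$ defined similarly. Cauchy--Schwarz gives $\int|x|^2\le\sup\mathcal R\ll1/M$, and likewise for $y$. Now \eqref{op} follows from Plancherel's theorem.

The left side of \eqref{wick} is a sum over the solutions of $r_1r_2=r_3r_4$. As in \cite[Lemma 3.4]{SX}, these are $r_1=ga$, $r_2=hb$, $r_3=gb$, $r_4=ha$ with $(a,b)=1$. A common prime factor of $a$ and $b$ would exceed $P$, so dropping coprimality costs $O(P^{-1}\log^4X\max_a\|B_a\|_*^4)$. The sum is then $\operatorname{tr}(A_1A_4^*A_2A_3^*)$, where $A_k=(c_k(ab))$ is indexed by all rough $a,b\ge1$.

Since $c_k(1)=0$, we have $A_k=c_ke^{\mathsf T}+ec_k^{\mathsf T}+C_k$, where $e$ is the basis vector with index $1$. The terms containing no $C_k$ give the two main terms of \eqref{wick}. In any other term, bound one factor $C_k$ by its operator norm and the other three factors by their Hilbert--Schmidt norms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
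Condition on the $f(p)$ with $p\le P$. Let $w$ be one of the $w_j$, or $1-\sum w_j$, and let $\phi$ be a bounded function. Then
\[
\frac1{2\pi}\int\widehat K(t)w(t)\CE(t)R(t)X^{it}\phi(t)\,dt=\sum_{r\text{ rough}}\frac{f(r)}{\sqrt r}B(\log r),
\]
where
\[
B(u)=\psi\Big(\frac u{\log X}\Big)b(\log X-u),\qquad b(u)=\frac1{2\pi}\int(\widehat Kw\CE\phi)(t)\,e^{itu}\,dt .
\]
The fixed moments of $\|B\|_*\ll L\int|\widehat K\CE|$ are $(\log X)^{O(1)}$. So the terms involving $P^{-1/4}$ in Lemma \ref{lem:large} are negligible, and we omit them. By Plancherel,
\begin{equation}\label{planch}
\int|B|^2\le\int|b|^2=\frac1{2\pi}\int|\widehat Kw\CE\phi|^2 .
\end{equation}

Take $\phi(t)=e^{itv}$. Part (1) follows from \eqref{ltwo}, \eqref{planch} and Lemma \ref{lem:small}(1), since $(1-\sum w_j)^2\le1-\sum w_j$.

Next take $\phi(t)=\varphi(t-k)$ and $w=w_j$. By \eqref{wick}, \eqref{ltwo}, \eqref{hs} and \eqref{planch}, the conditional fourth moment is
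\[
\ll\mathcal N^4\ll_\varphi D^2\Big(\frac1{ML}\int_{|t-k|\ll_\varphi1}|w_j\CE|^2\,dt\Big)^2 .
\]
Lemma \ref{lem:small}(2) now gives part (3).

For part (2), take $\phi(t)=e^{itv}$ with $v\in[0,2\pi]$. Write $b_j,B_j,c_j,C_j$ for the objects attached to $w_j$ with $j$ low. Since the weights have disjoint supports, $M^{-1}\int b_i\overline{b_j}=\delta_{ij}U_j$. The cutoff $\psi$ affects $b_j(u)$ only when $|u|\gg\log X$. By Plancherel and Lemma \ref{lem:small}(4),
\[
\E_0\int_{|u|\gg\log X}|b_j(u)|^2\,du\ll\frac1{\log^2X}\,\E_0\int u^2|b_j(u)|^2\,du=o(M).
\]
So \eqref{ltwo}, polarization and Lemma \ref{lem:small}(3) show that $\langle c_i,c_j\rangle\to\mu_j\delta_{ij}$ in probability. These inner products are $\ll U_i+U_j$, and $U_i+U_j$ converges in mean square. Hence they too converge in mean square. This gives the second moments in (2), and the limit of the main terms in \eqref{wick}.

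It remains to bound the error in \eqref{wick}. By \eqref{support} and \eqref{Esize},
\[
\sup|\widehat{B_j}|\ll\sup|\widehat Kw_j\CE|\ll ML^{-1/2}e^{\beta_j\sigma+\Delta}.
\]
Thus $\|C_j\|_{\rm op}\ll e^{-c\sigma}$ for some $c>0$, by \eqref{op} and \eqref{low}. Also $\E_0\mathcal N^3\ll D^{3/2}=e^{o(\sigma)}$, by \eqref{ltwo}, \eqref{hs} and Lemma \ref{lem:small}(3). The error is therefore $o(1)$ in mean. This proves part (2), and with it Theorem \ref{thm:smooth}.
\end{proof}

\end{document}
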